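# Quantum circuits for Hamiltonian dynamics on low-diameter graphs with sublogarithmic overhead and proven error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We lower the fault-tolerant cost of simulating the disordered Heisenberg model on low-diameter graphs, a task proposed by Nam and Maslov as an early use of quantum computers. For every bounded-degree graph on $n$ spins and every fixed $\delta>0$, we simulate time $t$ to error $\varepsilon$ with $O(nt\log^\delta(nt/\varepsilon)+t\,\mathrm{polylog}(nt/\varepsilon))$ T gates. The circuit uses all-to-all connectivity to correct the rare local errors of a product formula coherently and in parallel. A second construction treats the 70-spin instance of Nam and Maslov. It uses 215 qubits and fewer than $2.7\times10^6$ T gates, against their estimate of 131 qubits and $6.75\times10^6$ T gates. Its error bound is proved for every disorder realization.

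## 1. Introduction

Spin dynamics on a graph of small degree and small diameter is an attractive target for a quantum computer. There are few interactions to implement, yet entanglement spreads over the whole system quickly. Nam and Maslov [1] designed product-formula circuits for this problem on hardware with all-to-all connectivity. Their cheapest instance has 70 spins on a cubic graph of diameter 5, denoted (3-5-70), with $t=10$ and $\varepsilon=10^{-3}$. They estimated 6,751,395 T gates by extrapolating step counts from at most 12 spins.

We address two questions. The first is how close the cost can come to the spacetime volume $nt$. Lattice methods cut the system into regions of logarithmic radius, which does not help when such a region is the entire graph. The second is whether the 70-spin count can be lowered while replacing extrapolation by proof.

"Results" states the two theorems and compares them with earlier work. "Discussion" gives their limits. "Methods" defines the problem and contains the constructions and proofs. All counts are derived analytically.

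## 2. Results

Logarithms are binary, and $L=\log(nt/\varepsilon)$.

**Theorem 1.** Fix $\Delta$ and $0<\delta\le1$. Let $H=\sum_jc_jP_j$, where $|c_j|\le1$ and the $P_j$ are distinct Pauli operators, each on a vertex or an edge of an $n$-vertex graph of maximum degree $\Delta$. For $t\ge1$ and $\varepsilon\le1/2$, a Clifford+T circuit simulates $e^{-iHt}$ to error $\varepsilon$ with
$$O(ntL^\delta+tL^c)\ \text{T gates},$$
where $c$ is an absolute constant. The circuit has $O(ntL^c)$ gates in total and depth $O(tL^c)$.

If neighbors and coefficients can be computed to $O(L)$ bits by classical circuits of size $L^{O(1)}$, then the total gate count, including CNOTs, is also $O(ntL^\delta)+tL^{O(1)}$.

**Theorem 2.** On any connected cubic graph with 70 vertices, and for any disorder in $[-1,1]^{70}$, the Heisenberg evolution for $t=10$ can be simulated to error $10^{-3}$ with 215 qubits and at most 2,686,500 T gates. The circuit uses measurement and feedforward. It also uses a catalyst state, prepared beforehand at an expected cost of at most 4,048 T gates.

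**Table 1.** The (3-5-70) instance.

| Circuit | Qubits | T gates | Error |
|---|---|---|---|
| Ref. [1], gridsynth | 126 | 13,398,840 | extrapolated |
| Ref. [1], repeat-until-success estimate | 131 | 6,751,395 | extrapolated |
| Theorem 2, including the catalyst | 215 | 2,690,548 | proved |

**Table 2.** Asymptotic costs. The order $p$ is fixed, and "gates" allows arbitrary rotations.

| Method | Graphs | Cost |
|---|---|---|
| Product formulas [1, 2] | bounded degree | $nt(nt/\varepsilon)^{1/p}$ gates |
| Multi-product formulas [3] | bounded degree | $n^{1+1/(p+1)}tL^{O(1)}$ gates |
| Haah et al. [5] | Euclidean lattices | $ntL^{O(1)}$ gates |
| Shen et al. [6] | Euclidean lattices | $ntL$ gates |
| Claim reported in [7] | Euclidean lattices | $ntL^\delta+nL\log L$ gates |
| Theorem 1 | bounded degree | $ntL^\delta+tL^c$ T gates |

In the regime of [1], $t=O(\log n)$ and $\varepsilon$ is fixed. Theorem 1 then gives $O(n\log^{1+\delta}n)$ T gates. The proven bounds for the formulas used there are $n^{5/4}$ and $n^{7/6}$, times logarithms.

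Murota, Dai and Koczor [4] recently reduced the overhead of product formulas. We do not compare with their exponent, and we claim no priority for a merely polylogarithmic overhead. The overhead $L^\delta$, however, lies below a barrier that applies to every layered product formula. A circuit with $m$ layers of edge gates moves a flipped spin by at most $m$ edges. On a long clean chain, the true amplitude at distance $m+1$ is the Bessel value $|J_{m+1}(4t)|$. For $t=1$ and $\varepsilon=1/n$, this forces $m=\Omega(L/\log L)$.

Compensating Trotter error with linear combinations of unitaries is a known idea [10], and [6] corrects a product formula inside each lattice region. The new step in Theorem 1 is to run many overlapping corrections at once and to correct their mutual interference recursively.

The closest work to Theorem 2 is that of Summer and Jamet [8] and Liu et al. [9]. Both route the selected spins to a fixed register at a leading cost of $8n$ T gates, and [9] groups terms into patches to lower the normalization. We use both ideas. We add an exact ten-Toffoli circuit for a four-spin star, and we lower the leading routing cost to $6n$ by sharing work between consecutive queries. The "bridged" swaps of [8] instead share work within one query.

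## 3. Discussion

Theorem 1 shows that expansion in the interaction graph is no obstacle to a T count close to $nt$. For $n\ge L^c$, the cost per spin per unit time is asymptotically smaller than that of synthesizing one generic rotation to accuracy $\varepsilon/nt$. The constants are very large, so this construction is of no use at $n=70$.

Theorem 2 supplies the finite-size improvement. It gains a factor of 2.5 over the best estimate in [1], and about 5 over the gridsynth count, at the price of 84 more qubits than the best estimate. We do not improve the physical-level count of 648,885 CNOT gates, or the finite-size counts for the three other graphs of [1].

## 4. Methods

### 4.1 Problem

The Hamiltonian of [1] on a graph $G$ is
$$H=\sum_{uv\in E(G)}\vec\sigma_u\cdot\vec\sigma_v+\sum_vd_vZ_v,\qquad |d_v|\le1 .$$
It is a special case of Theorem 1. A circuit $C$ has error $\varepsilon$ if
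$$\big\|C|\psi\rangle|a\rangle-e^{i\phi}e^{-iHt}|\psi\rangle|a\rangle\big\|\le\varepsilon$$
for all unit vectors $|\psi\rangle$, with a fixed ancilla state $|a\rangle$ and a fixed phase $\phi$. Gates may act on any pair of qubits. The instances are unchanged, so the evidence for classical hardness in [1] applies as before.

### 4.2 Solution for arbitrary size

#### 4.2.1 Codesign principle

After a moderately accurate product formula, errors are rare. One small register can therefore look after a large block of spins. In superposition, it names a connected set of vertices to be corrected, and only those vertices are fetched.

**Parameters.** Put $\gamma=\delta/6$ and $D=\lceil2L\rceil+D_0$. Let $p$ be the least even integer with $p\ge\gamma\log D$. Let $M$ be the least power of two with $M\ge D^\beta$. The constants are fixed in this order:

1. an absolute constant $\beta$;
2. $\sigma,\kappa,\Lambda$, which depend on $\Delta,\gamma,\beta$;
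3. a large even integer $q$ with $q^\gamma\ge\Lambda$;
4. a large integer $D_0$.

The notation $\mathrm{poly}(D)$ denotes a bound whose exponent is absolute and whose prefactor may depend on these constants. Until $\beta$ is fixed in Lemma 4, these exponents do not involve $\beta$.

**Blocks.** Divide the spins arbitrarily into groups of $M$, padding the last group. Attach a complete binary tree to each group, with the spins as leaves. Call this tree a *block* and its root a *hub*. The enlarged graph $G'$ has degree at most $\Delta'=\Delta+3$. Hubs will carry ancilla registers, and the other new vertices carry no qubits. Choose an integer $\sigma$ with
$$2d+\log M\le\sigma d\qquad\text{for all }d\ge p. \tag{1}$$

Number the vertices of $G'$. The *anchor* of a connected vertex set $X$ is its least hub, or its least vertex if it has no hub. Its *owner* is the hub of the anchor's block. Let $X^+$ be $X$ together with the tree path from anchor to owner.

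**Words.** A connected set of at most $\sigma d$ vertices is specified by its anchor and $\Delta'\sigma d$ search bits. These record, during a breadth-first search, which neighbors join the set. Conversely, any start vertex and search bits decode to a connected set, if we ignore meaningless bits and stop at size $\sigma d$.

A *word of degree $d$*, for $p\le d<D^2$, is a string of length $\kappa d$. It contains $d$ in a fixed-length header, a start position within a block, the search bits, and then zeros. Words form a prefix-free set. Each pair $(X,d)$ with $|X|\le\sigma d$ has one canonical word at its owner, obtained by searching $X$ from its anchor.

At most $2M\,4^{\Delta'\sigma d}$ pairs (hub, word of degree $d$) decode to a set meeting a given block. Indeed, there are at most $2M\,2^{\Delta'\sigma d}$ possible start vertices and $2^{\Delta'\sigma d}$ search strings. Since $\log M$ and $\log D$ are $O(p)$, we can choose a constant $\kappa$ so that the fields fit and
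$$\sum_{d\ge p}2M\,4^{\Delta'\sigma d}\,2^{-\kappa d}\le D^{-2}. \tag{2}$$
Finally, set $\Lambda=4(2e)^\sigma8^\kappa$. This constant does not depend on $q$.

#### 4.2.2 Algorithm

We track the error of one time step as a power series in the step length $z$.

A *letter* is an operator $az^dO$, with $a$ real and $O$ a Hermitian contraction. It has degree $d$ and a specified connected support in $G'$. A *letter product* $E(z)$ is an ordered product of factors $\exp(-i\sum\text{letters})$. Repeated occurrences of a letter count separately. Write $E(Y;z)$ for the product that keeps only the letters supported in $Y$.

We use the standard cluster expansion (see, e.g., [13]). For a function $\Phi$ of vertex sets, put
$$\Phi_X=\sum_{Y\subseteq X}(-1)^{|X\setminus Y|}\Phi(Y),\qquad\text{so that}\qquad\Phi(Y)=\sum_{X\subseteq Y}\Phi_X .$$
For $\Phi=E$ or the formal series $\Phi=\ln E$, the term $\Phi_X$ collects the monomials in the letters whose supports have union exactly $X$. Also, $E(Y)$ is a tensor product over the components of $Y$. Hence $E_X$ factorizes over the components of $X$, and $(\ln E)_X=0$ unless $X$ is connected.

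We construct letter products $E_0,E_1,\dots$ with three properties. Here $k_\ell=pq^\ell$ and $r_\ell=r_0\Lambda^{-\ell}$.

- **(I1)** $E_\ell(Y;z)=I+O(z^{k_\ell})$ for every $Y$.
- **(I2)** A letter of degree $d$ has support size at most $\sigma d$, and at most $2d$ if its support contains no hub.
- **(I3)** Each letter is assigned to a vertex of its support and has a binary name. The names at one vertex are prefix-free, and $|a|r_\ell^d\le2^{-|\mathrm{name}|}/q$.

**Base step.** The Suzuki formula of even order $p$ consists of $5^{p/2-1}$ forward-and-backward passes through the terms. Its coefficients have modulus at most one, and it agrees with the exponential through degree $p$ in the terms [11].

Let $\tau$ be the step length. It is fixed in Section 4.2.3 and does not depend on the coefficients. Write $c_j=\bar c_j+\tau^pc_j'$, where $\bar c_j$ is $c_j$ truncated to $\lceil p\log(1/\tau)\rceil$ bits and $|c'_j|\le1$. Round $c_j'$ to $D$ bits, which changes $H$ by $O(n2^{-D})$. Set
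$$U(z)=\exp\Big(-i\sum_j(z\bar c_j+z^{p+1}c'_j)P_j\Big),$$
so that $U(\tau)=e^{-iH\tau}$.

Split the $P_j$ into $O(1)$ classes, each with disjoint supports. Let $S(z)$ be the order-$p$ formula for $\sum\bar c_jP_j$ over these classes, and put $E_0=US^{-1}$. Properties (I1) and (I2) hold.

There are $O(5^{p/2})=O(D^{2\gamma})$ letters per vertex. Give them names of equal length that begin with 0. Then (I3) holds with $r_0=\Omega(D^{-2\gamma})$.

**Correction step.** Given $E_\ell$, let $K_{X,d}$ be the coefficient of $z^d$ in $i(\ln E_\ell)_X$, for $k_\ell\le d<qk_\ell$. It is Hermitian because $E_\ell$ is unitary for real $z$.

Call $(X,d)$ *admissible* if $d$ is in this range and $X$ is connected and obeys the size bounds in (I2). All other $K_{X,d}$ in the range vanish. Put $K=\sum z^dK_{X,d}$, giving each term the support $X$. Then
$$E_\ell(Y)e^{iK(Y)}=I+O(z^{qk_\ell})\qquad\text{for every }Y. \tag{3}$$

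Lemma 1 below supplies Hermitian unitaries $B_{X,d}$, acting on the existing qubits in $X$ and on an ancilla register, such that
$$\langle0|B_{X,d}|0\rangle=K_{X,d}/\alpha_d,\qquad\alpha_d=\big(2(2e)^\sigma/r_\ell\big)^d. \tag{4}$$

Give each hub $h$ a new register in the state $|g\rangle=|+\rangle^{\otimes\kappa qk_\ell}|0\rangle$. Its first part is the *label*, and its second part is the ancilla of (4). Let $\Pi_{X,d}$ project onto labels that begin with the canonical word of $(X,d)$. At a given hub these projectors are orthogonal, and $\langle g|\Pi_{X,d}|g\rangle=2^{-\kappa d}$. Summing over the admissible pairs owned by $h$, define
$$V_h=\sum_{(X,d)}z^d\alpha_d2^{\kappa d}\,\Pi_{X,d}\otimes B_{X,d},\qquad R_h=2|g\rangle\langle g|_h-I,$$
$$\bar V=\tfrac12\sum_h(V_h+R_hV_hR_h).$$
These letters have support $X^+$.

Averaging with a reflection removes the transitions out of $|g\rangle$, as in dynamical decoupling [12]. Thus $\bar V$ preserves the subspace in which all new registers are in $|g\rangle$, and it acts there as $K$.

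Let $F_\ell$ be the order-$q$ Suzuki formula for $e^{-i\bar V}$, with the terms $V_h$ listed before the terms $R_hV_hR_h$. It consists of $f=4\cdot5^{q/2-1}$ *sweeps* $\prod_he^{-iwV_h}$ with $|w|\le1$, and at most $f$ layers $\prod_hR_h$. Define
$$E_{\ell+1}=\big(E_\ell e^{iK}\big)\big(e^{-i\bar V}F_\ell^{-1}\big). \tag{5}$$
We call the letters added here *level-$\ell$ letters*.

Each of them has degree at least $k_\ell$, so the second bracket is $I+O(z^{qk_\ell})$ on every $Y$. With (3), this proves (I1). Equation (1) gives (I2).

Assign each new letter to the anchor of $X$. Its name is a 1, then a fixed-length field giving its level and its role in (5), then its word. There are $f+3$ roles, so the name has length at most $2\kappa d$ for large $D_0$. Since $|a|\le\alpha_d2^{\kappa d}$,
$$|a|r_{\ell+1}^d\le2^{-2\kappa d}2^{-d}\le2^{-|\mathrm{name}|}/q .$$
The old letters still satisfy this bound, which proves (I3).

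Finally, $e^{iK}e^{-i\bar V}$ acts as the identity when the new registers are in $|g\rangle$. Writing $|\mathbf g\rangle$ for the initial state of all registers, induction gives the exact identity
$$U|\psi\rangle|\mathbf g\rangle=E_\ell\,F_{\ell-1}\cdots F_0\,S\,|\psi\rangle|\mathbf g\rangle. \tag{6}$$
Stop at the first $\ell_*$ with $k_{\ell_*}\ge D$. One time step of the algorithm is $F_{\ell_*-1}\cdots F_0S$ at $z=\tau$.

**Lemma 1.** Operators satisfying (4) exist. At each level, one circuit of size $\mathrm{poly}(D)$ applies controlled-$B_{X,d}$, given $d$ and the sorted list of vertices of $X$ with their neighbors and coefficients. The circuit may use rotations by efficiently computable angles.

*Proof.* By (I1), modulo $z^{qk_\ell}$,
$$\ln E_\ell=\sum_{m=1}^{q-1}\frac{(-1)^{m+1}}m(E_\ell-I)^m=\sum_{m=0}^{q-1}b_mE_\ell^m,\qquad\sum_m|b_m|\le2^q\le2^d .$$
We adapt the Taylor-series and sorting constructions of [14]. Consider the following random operator, where rejection means the zero operator.

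1. Choose a uniform subset of $\sigma d$ list positions. Reject unless it specifies a subset $Y\subseteq X$.
2. Choose $m$ with probability $|b_m|/2^d$, rejecting with the remaining probability.
3. Choose $N$ from the Poisson distribution of mean $\sigma d$. Reject if $N>d$.
4. Repeat $N$ times. Choose uniformly a list position, a copy number in $\{1,\dots,q\}$, and a bit string. Reject unless the copy number is at most $m$ and the string begins with the name of a letter of $E_\ell(Y)$ assigned to that position. Keep this letter $az^{d'}O$ with probability $q2^{|\mathrm{name}|}|a|r_\ell^{d'}$, and otherwise reject. By (I3), this is a valid probability.
5. Reject unless the degrees sum to $d$. Sort the letters stably by the exponential of $E_\ell^m$ to which they belong. Output the product of the operators $-i\,\mathrm{sgn}(a)O$, multiplied by $i\,\mathrm{sgn}(b_m)(-1)^{|X\setminus Y|}$.

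Given $Y$ and $m$, a particular sequence of total degree $d$ has probability $e^{-\sigma d}r_\ell^d\prod|a|/N!$. If the exponentials receive $N_1,N_2,\dots$ letters, then $N!/\prod N_i!$ sequences have the same sorted form. This reproduces the Taylor coefficients of the exponentials. The expected output is therefore
$$2^{-\sigma d}\,2^{-d}\,e^{-\sigma d}\,r_\ell^d\,K_{X,d}=K_{X,d}/\alpha_d .$$

Now prepare the random choices in superposition, apply the selected operators, and undo the preparation. Rejection flips a flag qubit. Each $O$ is a Pauli operator, a block $\langle0|B|0\rangle$, an operator $\Pi\otimes B$, or the conjugate of the latter by $R_h$. It can thus be block-encoded with normalization one, using at most one call to an earlier level and fresh ancillas.

This gives a unitary $W$ with the block (4). Take $B_{X,d}=|1\rangle\langle0|\otimes W+|0\rangle\langle1|\otimes W^\dagger$, conjugated by a Hadamard on the extra qubit.

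It remains to bound the size. An accepted sequence has fewer than $q^{1+\ell-j}$ letters of level $j$. After sorting, they are consecutive within each of the fewer than $q$ copies of $E_\ell$. A fixed schedule with $q^{2+\ell-j}$ controlled calls to level $j$ therefore suffices. The size of the ancilla register, excluding clean scratch space, obeys
$$x_\ell\le Q+c_0\sum_{j<\ell}q^{2+\ell-j}(x_j+Q),$$
with $c_0$ absolute and $Q=\mathrm{poly}(D)$. For $q\ge4c_0$, induction gives $x_\ell+Q\le2Qq^{4\ell}\le2QD^4$.

All hub registers thus have size $\mathrm{poly}(D)$. Decoding names, reflecting, and moving registers into place for a call then cost $\mathrm{poly}(D)$ gates. The gate count obeys the same recurrence with a larger $Q=\mathrm{poly}(D)$. ∎

#### 4.2.3 Error bound

Let $u=(4e\,2^{\Delta'})^{-2\sigma}$. Choose the largest $\tau\le ur_{\ell_*}$ for which $t/\tau$ is an integer. Since $\Lambda^{\ell_*}\le q^{\gamma\ell_*}\le(qD)^\gamma$,
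$$1/\tau=O(D^{3\gamma}). \tag{7}$$

**Lemma 2.** $\|E_{\ell_*}(\tau)-I\|\le|V(G')|\,2^{-D}$.

*Proof.* Write $E=E_{\ell_*}$, and let $N[X]$ be $X$ together with its neighbors. Grouping subsets of $Y$ by the component that contains a vertex $v\in Y$ gives
$$E(Y)-E(Y\setminus v)=\sum_{\substack{v\in X\subseteq Y\\X\text{ connected}}}E_X\,E(Y\setminus N[X]).$$
The last factor is unitary at $z=\tau$. Removing the vertices one at a time gives
$$\|E(\tau)-I\|\le\sum_{X\ne\emptyset\text{ connected}}\|E_X(\tau)\|.$$

On the circle $|z|=r_{\ell_*}$, property (I3) and Kraft's inequality bound the total norm of the letters in $Y$ by $|Y|$. Hence $\|E(Y;z)\|\le e^{|Y|}$ and $\|E_X(z)\|\le(2e)^{|X|}$ there.

By (I1) and (I2), $E_X$ vanishes at zero to order at least $\max(D,|X|/\sigma)$. The Schwarz lemma yields
$$\|E_X(\tau)\|\le(2e)^{|X|}u^{D/2+|X|/(2\sigma)}\le2^{-D}\,2^{-(\Delta'+1)|X|}.$$
There are at most $|V(G')|\,2^{\Delta's}$ connected sets of size $s$. Summing over $s\ge1$ proves the claim. ∎

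#### 4.2.4 Circuit design

A sweep is defined as a serial product. We show that it can be executed in parallel.

During $F_\ell$, call a hub *active* if its level-$\ell$ label begins with a word of degree in $[k_\ell,qk_\ell)$, canonical or not. Join two active hubs if their decoded sets meet a common block. A label configuration is *good* if every component has fewer than $D$ hubs.

**Lemma 3.** At every sweep of a step started in $|\psi\rangle|\mathbf g\rangle$, the part of the state that is not good has norm at most $\sqrt n\,2^{-D}$.

*Proof.* The level-$\ell$ registers are still in $|g\rangle$ when $F_\ell$ begins. Fix distinct hubs $h_i$ and words of degrees $d_i$, and project onto those words. Expand each preceding reflection at these hubs as $2|g\rangle\langle g|-I$.

In each resulting term, a word projector commutes backward through the gates until it meets $|g\rangle$ at its own hub. There it contributes norm $2^{-\kappa d_i/2}$. The expansion coefficients have total modulus at most $3^f$ per hub. The probability of the chosen words is therefore at most $\prod_i9^f2^{-\kappa d_i}$.

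Put $\mu=9^f/D^2$. By (2), the weights $9^f2^{-\kappa d}$ of the words meeting one block sum to at most $\mu$. Each word meets at most $\sigma qD$ blocks. A bad configuration contains a tree on $D$ active hubs, and there are at most $4^D$ rooted tree shapes. The probability of a bad configuration is thus at most
$$4^D\,n\mu\,(\sigma qD\mu)^{D-1}\le n4^{-D}$$
for large $D_0$. ∎

**Lemma 4.** On good configurations, a sweep can be implemented with $O(n\log^3D)+\mathrm{poly}(D)$ T gates, $n\,\mathrm{poly}(D)$ gates in total, and depth $\mathrm{poly}(D)$. Each rotation is approximated to error $2^{-D}$.

*Proof.* We move data with reversible sorting networks, following [15]. Batcher's network sorts $m$ records with $O(m\log^2m)$ comparators. To exchange qubits between matching locations, attach keys, sort while retaining the comparison bits, swap the qubits of adjacent records with equal keys, and undo the sort. To deliver classical messages, sort them together with one record per recipient, which copies the messages that follow it.

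The sweep has four stages.

1. Each active hub decodes its word by requesting neighbor lists and coefficients from the blocks it visits. Each block is visited by fewer than $D$ hubs. Further exchanges between these hubs and blocks, for $2D$ rounds, give each of them a description of its component. The least hub of the component becomes its leader.
2. Each block swaps its requested spins, at most $\sigma qD^2$ of them, into a buffer. This is a sort within the block, with keys of $O(\log M)$ bits. It costs $O(M\log^3M)$ gates.
3. The buffers and the required hub registers move to the leader. It applies the fewer than $D$ rotations $e^{-i\theta B_{X,d}}$ in the prescribed order, skipping words that are not canonical or not admissible. Since $B_{X,d}^2=I$, each rotation takes two controlled calls to Lemma 1 and one single-qubit rotation.
4. The movement and the decoding are reversed. This clears the workspace because the sweep does not change the level-$\ell$ labels.

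Different components act on disjoint qubits, so the result equals the serial product.

Communication between blocks and the work of the leaders cost $\lceil n/M\rceil\,\mathrm{poly}(D)$ gates. Here we use $\log n\le D$ and Solovay–Kitaev synthesis for the rotations.

Each block also makes $\mathrm{poly}(D)$ lookups in its own table, which has $O(M)$ rows of $O(D)$ bits. Such a lookup takes $O(\sqrt{MD})$ T gates and $O(MD)$ gates in total [16]. The T count of the sweep is therefore
$$\lceil n/M\rceil\big(\sqrt M\,\mathrm{poly}(D)+O(M\log^3M)\big).$$
The exponent in this $\mathrm{poly}(D)$ does not depend on $\beta$. Take $\beta\ge3$ to be at least twice that exponent. ∎

#### 4.2.5 Fault-tolerant cost

The base formula has $O(D^{2\gamma})$ layers of disjoint Pauli rotations. Its coefficients $\bar c_j$ have $O(\log^2D)$ bits. For each layer and each bit position, the rotations have a common angle once signs are absorbed into the Paulis. We apply them by computing a Hamming weight [17, 1], with $O(n)$ gates and $O(\log n)$ synthesized rotations.

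Thus $S(\tau)$ costs $O(nD^{2\gamma}\log^2D)+\mathrm{poly}(D)$ gates. The corrections have $O(\log D)$ sweeps and reflection layers in total, and a reflection layer costs no more than a sweep. One step therefore takes $O(nD^{3\gamma})+\mathrm{poly}(D)$ T gates. By (7), the whole circuit takes
$$O(ntD^{6\gamma})+t\,\mathrm{poly}(D)=O(ntL^\delta+tL^c).$$
The total gate count and the depth follow in the same way.

Compare each implemented step with the ideal step on an input whose registers are in $|\mathbf g\rangle$. By unitarity, these errors add. Equation (6), Lemmas 2 and 3, and the rounding errors give a total of $nt\,\mathrm{poly}(D)2^{-D}$, which is at most $\varepsilon$ for large $D_0$.

Only the table lookups use asymptotically more gates than the stated T count. If neighbors and coefficients have small classical circuits, use those circuits instead and enlarge $\beta$ accordingly. This proves Theorem 1. ∎

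### 4.3 Solution for the (3-5-70) instance

Notation in this section is independent of Section 4.2. A Toffoli gate or a controlled swap costs four T gates. A temporary AND also costs four, and is erased by measurement at no T cost [17]. We count each of these as one Toffoli.

#### 4.3.1 Algorithm

Suppose $U$ is a Hermitian unitary with $\langle g|U|g\rangle=H'/\lambda$. Put $R=2|g\rangle\langle g|-I$ and $W=RU$. If $|\psi\rangle$ is an eigenvector of $H'$ with eigenvalue $\lambda\cos\theta$, then $|g\rangle|\psi\rangle$ lies in the eigenspaces $w=e^{\pm i\theta}$ of $W$ [18].

We use the method of Berry et al. [19], in which a control qubit selects $W$ or $W^\dagger$. This needs one uncontrolled $U$ between two controlled reflections. The following version gives the explicit bound we need.

**Lemma 5.** Let $N$ be even and $\eta=2\sum_{k>N}|J_k(\lambda t)|<1$. Then $e^{-iH't}$ can be implemented to error $2\sqrt\eta$ with $N+2$ calls to $U$, two of them controlled, and $2N+3$ single-axis rotations.

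*Proof.* Truncate the Jacobi–Anger series of $e^{-i\lambda t\cos\theta}$ at degree $N$ and multiply by $1-\eta$. Write the result as $A-iB$, with $A$ and $B$ real on the unit circle. Then $A$ is even in $w$, $B$ is odd, and $1-A^2-B^2>0$.

By the Fejér–Riesz theorem, $1-A^2-B^2=b^2\prod_j|w^2-\rho_j^2|^2$, with $b$ real and at most $N$ factors. Define real trigonometric polynomials $C,D$ by
$$D+iC=b\prod_j(w-\rho_j)(w^{-1}+\bar\rho_j).$$
Each factor has modulus $|w^2-\rho_j^2|$ and is conjugated by $w\mapsto-w$. Hence $D$ is even, $C$ is odd, and
$$\mathcal M=AI-iBX+iCY+iDZ\in SU(2).$$

The matrix $\mathrm{diag}(w,1)^{-1}\mathcal M\,\mathrm{diag}(w,1)$ contains only even powers of $w$, of degree at most $N$. By Haah's decomposition theorem [20], every such $SU(2)$-valued polynomial is a product of $N$ factors $\mathrm{diag}(w,w^{-1})$ interleaved with $N+1$ constant unitaries. Write the latter as $Z$–$X$–$Z$ rotations and merge adjacent $Z$ rotations. This leaves $2N+3$ rotations. The two factors $\mathrm{diag}(w,1)^{\pm1}$ are the controlled calls.

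Start the control in $|+\rangle$. Since $\langle+|\mathcal M|+\rangle=A-iB$, the overlap with the desired state has real part at least $(1-\eta)^2$. The distance is therefore at most $2\sqrt\eta$. ∎

#### 4.3.2 Circuit design

**Stars.** As in Anderson's energy bound [21], group the interactions by vertex:
$$H=\sum_v(2Q_v+d_vZ_v)-35,\qquad Q_v=\tfrac14\Big(I+\sum_{v'\sim v}\vec\sigma_v\cdot\vec\sigma_{v'}\Big).$$

**Lemma 6.** Label the center of a star 0 and its leaves 1, 2, 3. Let $\Gamma$ cyclically permute the leaves. Let $\Sigma$ be $+1$ on states invariant under both $(01)(23)$ and $(02)(13)$, and $-1$ on their orthogonal complement. Then $\Sigma$ commutes with $\Gamma$, and $Q_v=\Sigma(\Gamma+\Gamma^\dagger)/2$.

*Proof.* The invariant space has dimension $(16+3\cdot4)/4=7$. It is rotation invariant and contains the five states of total spin $S=2$. The other two dimensions must be the singlets, so $\Sigma=(-1)^S$.

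Let $s$ be the total spin of the leaves. The operator $(\Gamma+\Gamma^\dagger)/2$ equals $1$ for $s=\frac32$ and $-\frac12$ for $s=\frac12$. The exchange sum equals $2[S(S+1)-s(s+1)-\frac34]$. On the sectors $(S,s)=(2,\frac32),(1,\frac32),(1,\frac12),(0,\frac12)$, both sides therefore equal $1,-1,\frac12,-\frac12$. ∎

With a direction qubit in $|+\rangle$, the Hermitian unitary
$$\Sigma\,\big(|1\rangle\langle0|\otimes\Gamma+|0\rangle\langle1|\otimes\Gamma^\dagger\big) \tag{8}$$
block-encodes $Q_v$.

**The state $|g\rangle$.** Besides the direction qubit, it has an address and a field register.

The address $v$ has eight qubits and is valid if $v<70$. Start from the uniform superposition and apply one Grover iteration to the top seven bits, marking values below 35. The marking and the diffusion each take five Toffolis, with a CZ as the last gate of each chain. Valid addresses then have equal probabilities, with total
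$$P=\tfrac{35}{128}\big(3-\tfrac{35}{32}\big)^2=0.993614\ldots$$

The field register has 22 qubits. Its first qubit is prepared with seven T gates. Up to Cliffords, a T gate replaces two Bloch coordinates $(x,y)$ by $(x\pm y)/\sqrt2$. Starting from $(1,0,0)$, apply this successively to the coordinate pairs
$$(1,0),\ (.7071,0),\ (.7071,.5),\ (.5,.1464),\ (.8536,.25),\ (.7803,.4571),\ (.875,.4268).$$
The last difference is exactly $(5\sqrt2-2)/16$. Taking it as the $Z$ coordinate leaves the qubit in $|0\rangle$ with probability $u=0.658470\ldots$

Next apply 21 balanced beam splitters $e^{i\pi(XY-YX)/8}$ along the register, at two T gates each. If there is an excitation, its position has probabilities $\frac12,\frac14,\dots,2^{-21},2^{-21}$. Signed sums of these give every multiple of $2^{-20}$ in $[-1,1]$.

**The unitary $U$.** For an invalid address, do nothing. For a valid address and an empty field register, apply (8) to the star of $v$. Otherwise apply $\pm Z_v$, with a sign that depends on $v$ and on the position of the excitation. Then $U^2=I$ and
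$$\langle g|U|g\rangle=\frac P{70}\sum_v\big(uQ_v+(1-u)y_vZ_v\big)+(1-P)I,$$
where $y_v$ is any chosen multiple of $2^{-20}$ in $[-1,1]$. Put
$$\lambda=\frac{140}{Pu}<214,\qquad\omega=\frac{2(1-u)}u=1.0373\ldots$$
Choose $y_v$ nearest to $d_v/\omega$. Up to a multiple of the identity, $H'$ then differs from $H$ by at most $70\omega\,2^{-21}$.

**Address flags.** Compute the 70 indicator bits of the valid addresses by a binary prefix tree. This takes $1+2+3+5+9+18+35=73$ ANDs. Every routing control below is a parity of these bits. The disorder signs are CZ gates between these bits and the field register.

**Routing.** Cranston and Kim [22] proved that the square of a connected graph of maximum degree three is 8-colorable, unless the graph is the Petersen graph. We can therefore split the spins into eight nonempty classes, each meeting every star at most once. As in [8], a binary tree of $n_j-1$ controlled swaps brings the selected spin of a class of size $n_j$ to one wire.

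Four of the eight resulting wires carry the star. Pair the eight wires. The number of pairs with exactly one star spin is even, so swaps within pairs can put two star spins in each half. Reversing all four settings also works, so one swap can be omitted.

The same argument uses one swap in each half to put one star spin in each quarter. Four more swaps select these spins, and three place the center at position 0. The total is $3+2+4+3=12$ controlled swaps in each direction.

**Sharing between queries.** The first layer of a tree consists of $\lfloor n_j/2\rfloor$ disjoint swaps with a common control. Let $S_j$ be their product. This layer is the last operation on the spins in one query and the first in the next. The gates between them do not touch the spins.

Read the eigenvalue of $S_j$ coherently into one ancilla, using a Hadamard test with $\lfloor n_j/2\rfloor$ Toffolis. Both controlled layers now become CZ gates between their controls and this ancilla, even though the address changes between them. Afterward, measure the ancilla in the $X$ basis. If the outcome is $-1$, apply the Clifford operator $S_j$. This erases the ancilla exactly.

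The eight trees, forward and backward, therefore cost
$$\sum_j\big(2(n_j-1)-\lfloor n_j/2\rfloor\big)\le\tfrac32(70-8)=93$$
Toffolis per query.

**The local operation.** One AND combines address validity with the parity of the field register. The star control and the field control are then both available by CNOTs.

For $\Sigma$, read the two permutation eigenvalues with four Toffolis and apply the controlled sign with one. Erase the two records by measurement as above.

For $\Gamma^{\pm1}$, apply the swaps $(12),(23),(12)$, enabling the first or the last according to the direction qubit. This takes three controlled swaps and one AND. A CNOT then flips the direction qubit. The local operation costs ten Toffolis in total.

#### 4.3.3 Fault-tolerant circuits

Between two queries, undo the preparation of $|g\rangle$, compute whether the register is zero, and prepare it again. The same zero flag serves both controlled reflections, because the rotations between them act only on the control qubit.

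The last 21 field qubits never hold more than one excitation, so testing their parity suffices. The zero test thus has eleven inputs and costs ten ANDs.

We apply rotations by adding constants into a 24-qubit phase-gradient catalyst [17]. Each addition costs 22 Toffolis. The final carry would target a qubit in $|-\rangle$, so it is replaced by CZ gates.

**Table 3.** Cost of one query and the gates that follow it.

| Operation | Toffolis | Other T gates |
|---|---|---|
| Address preparation and inverse | 20 | 0 |
| Field preparation and inverse | 0 | 98 |
| Address flags | 73 | 0 |
| Routing trees | 93 | 0 |
| Final routing and inverse | 24 | 0 |
| Local operation | 10 | 0 |
| Zero test | 10 | 0 |
| Two rotations | 44 | 0 |
| **Total** | **274** | **98** |

One round costs $4\cdot274+98=1194$ T gates. Take $N=2246$, which gives 2248 queries. Two more rounds cover the boundary preparations and reflections, the unshared outer swap layers, the two query controls, and the extra rotation. The total is at most
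$$2250\cdot1194=2{,}686{,}500 .$$

The qubits are 70 spins, 31 for $|g\rangle$, one control, 24 for the catalyst, eight eigenvalue records, 73 for the flags, and eight for scratch. This totals 215. The zero test and the adder need at most 56 work qubits and reuse the flag space.

The catalyst is a product state with 22 non-stabilizer qubits. We prepare each by a comparator method, as in [23]. Compare a uniform 24-bit register with $2^{24}x$ and apply $e^{\pm i\pi Z/4}$ according to the result. Uncompute the comparison and measure the register in the $X$ basis.

The all-plus outcome applies $(I+i(2x-1)Z)/\sqrt2$. This is proportional to a rotation and occurs with probability at least $1/2$. A suitable $x$ gives the required state to error $2^{-24}$. An attempt takes at most 23 ANDs, so the expected cost is at most $22\cdot2\cdot92=4048$ T gates.

#### 4.3.4 Error bound

Kapteyn's inequality [24] states that $|J_k(kx)|\le e^{-k(\operatorname{artanh}s-s)}$ for $0<x\le1$, where $s=\sqrt{1-x^2}$. We have $\lambda t<2140$ and $\operatorname{artanh}s-s\ge s^3/3$. Hence
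$$|J_k(\lambda t)|\le e^{-h(k)},\qquad h(k)=ks_k^3/3,\qquad s_k=\sqrt{1-(2140/k)^2}.$$
At $k=2247$, we have $s_k^2=41/441$ and $h(k)>21.2$. For all $k\ge2247$, the derivative satisfies $h'(k)=s_k-\frac23s_k^3>0.28$. Therefore
$$\eta\le\frac{2e^{-21.2}}{1-e^{-0.28}}<5.1\times10^{-9}.$$

The four sources of error are bounded as follows.

| Source | Bound |
|---|---|
| Polynomial approximation | $2\sqrt\eta<1.5\times10^{-4}$ |
| Rounding the disorder | $700\,\omega\,2^{-21}<3.5\times10^{-4}$ |
| Rounding the 4495 rotations | $4495\,\pi\,2^{-25}<4.3\times10^{-4}$ |
| Catalyst preparation | $44\cdot2^{-24}<10^{-5}$ |

Their sum is below $10^{-3}$, which proves Theorem 2. ∎

## References

1. Y. Nam and D. Maslov, arXiv:1805.04645.
2. A. M. Childs, Y. Su, M. C. Tran, N. Wiebe and S. Zhu, Phys. Rev. X 11, 011020 (2021).
3. K. Mizuta, arXiv:2507.06557.
4. K. Murota, J. W. Dai and B. Koczor, arXiv:2611.37887.
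5. J. Haah, M. B. Hastings, R. Kothari and G. H. Low, arXiv:1801.03922.
6. Z. Shen, Y. Wu, P. Yao, X. Yuan and Y. Zhang, arXiv:2610.01839.
7. S. Senge, arXiv:2612.01141, Section 10.19.7.
8. A. Summer and F. Jamet, arXiv:2610.03686.
9. M. Liu, A. Gnanasekaran et al., arXiv:2610.32946.
10. P. Zeng, J. Sun, L. Jiang and Q. Zhao, PRX Quantum 6, 010359 (2025); X. Wang et al., arXiv:2607.11856.
11. M. Suzuki, J. Math. Phys. 32, 400 (1991).
12. L. Viola, E. Knill and S. Lloyd, Phys. Rev. Lett. 82, 2417 (1999).
13. M. B. Hastings, Phys. Rev. B 73, 085115 (2006).
14. D. W. Berry et al., Phys. Rev. Lett. 114, 090502 (2015); M. Kieferová, A. Scherer and D. W. Berry, Phys. Rev. A 99, 042314 (2019).
15. R. Beals et al., Proc. R. Soc. A 469, 20120686 (2013).
16. G. H. Low, V. Kliuchnikov and L. Schaeffer, Quantum 8, 1375 (2024).
17. C. Gidney, Quantum 2, 74 (2018); C. Jones, Phys. Rev. A 87, 022328 (2013).
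18. G. H. Low and I. L. Chuang, Quantum 3, 163 (2019).
19. D. W. Berry, D. Motlagh, G. Pantaleoni and N. Wiebe, Phys. Rev. A 110, 012612 (2024).
20. J. Haah, Quantum 3, 190 (2019).
21. P. W. Anderson, Phys. Rev. 83, 1260 (1951).
22. D. W. Cranston and S.-J. Kim, J. Graph Theory 57, 65 (2008).
23. C. Hindlycke and J.-Å. Larsson, Phys. Rev. Research 6, L042027 (2024).
24. NIST Digital Library of Mathematical Functions, Section 10.14.
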